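\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}{\mathrm{sg}}

\title{Reaching Consensus via Asynchronous Learning\\ in Expanders of Unbounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asynchronous majority dynamics in a network whose members hold private signals, each correct with probability $1/2+\delta$. Feldman, Immorlica, Lucier and Weinberg proved that bounded-degree $\lambda$-expanders with $\lambda\le\delta/6$ reach the correct consensus with high probability. We remove the degree bound. For an absolute constant $c>0$, the conclusion holds on all $\lambda$-expanders with $\lambda\le c\delta$ in which two nodes sampled in proportion to degree are unlikely to be adjacent. This covers regular expanders of degree $d=o(n)$, where we determine the failure probability to be $e^{-\Theta(n/d)}$, and expanders of bounded arboricity with maximum degree $o(n)$. The expansion requirement is optimal up to the value of $c$. For bounded degrees we relax it to $\lambda<2\delta/(1+2\delta)$. We also disprove the conjecture that expansion alone leads to some consensus.
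\end{abstract}

\section{Introduction}

A large population usually has enough information to answer a yes-or-no question, even if each member is only slightly better than a coin toss. Whether it finds the answer depends on who hears whom. When people speak one at a time and repeat what they have heard, a few early mistakes can become everyone's opinion. This is an \emph{information cascade}.

Feldman, Immorlica, Lucier and Weinberg \cite{FILW} proposed a simple model of this effect. Each node of a graph has a private signal that is correct with probability $1/2+\delta$. All nodes start out silent. In each step a random node announces the majority opinion among its neighbors' current announcements, and uses its signal in case of a tie. Their main theorem concerns $\lambda$-expanders of constant maximum degree with $\lambda\le\delta/6$. On these graphs, everyone ends up correct with probability $1-O(1/(\delta\ln\ln n)^2)$.

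Some form of sparsity is needed, since on a complete graph everyone copies the first speaker. A constant degree bound is a severe form, however, and the main open question of \cite{FILW} is whether it can be relaxed, in particular to bounded arboricity. We show that it is enough for the graph to have small \emph{density} $\sigma$, defined as the probability that two independent nodes, sampled in proportion to degree, are adjacent.

\vspace{0.1in}
{\bf Theorem (Informal):} There is an absolute constant $c>0$ such that $\lambda$-expanders with $\lambda\le c\delta$ and $\sigma=o(1)$ reach the correct consensus with probability $1-o(1)$, whatever their degrees.
\vspace{0.1in}

The formal statement is Theorem~\ref{thm:main}. It is tight in three respects.
\begin{itemize}
\item \emph{Sparsity.} A $d$-regular expander with $\lambda\le c\delta$ reaches the correct consensus with high probability if and only if $d=o(n)$.
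\item \emph{Probability.} For such a graph, with $\delta$ fixed and $d=o(n)$, the failure probability is $e^{-\Theta(n/d)}$.
\item \emph{Expansion.} The statement is false for every $\lambda>4\delta/(1+2\delta)$ (Theorem~\ref{thm:tower}).
\end{itemize}
For expanders of bounded arboricity, the theorem answers the question of \cite{FILW} whenever the maximum degree is $o(n)$. With nodes of linear degree we obtain less: the failure probability is at most $\delta^{-O(1)}\lambda+o(1)$, uniformly in the arboricity.

Our constant $c$ is small and we do not optimize it. For bounded degrees, a short separate argument gives failure probability $e^{-\Omega(n)}$ for all $\lambda<2\delta/(1+2\delta)$, a range that contains the one in \cite{FILW} (Theorem~\ref{thm:bounded}). Finally, \cite{FILW} conjectures that sufficiently good expanders always reach some consensus, correct or not, with high probability. Proposition~\ref{prop:split} disproves this for every fixed $\lambda>0$.

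\paragraph*{Our Techniques}
The proof in \cite{FILW} shows that most pairs of opinions depend on disjoint sets of signals. With large degrees this is false, and we do not use independence between opinions. Instead we track what every node \emph{would} say if it were asked now. The tally seen by a node $v$ is then a walk whose drift is the average would-be opinion of $v$'s neighbors. Expansion says that most such averages are close to the global one. We compare the tally with a walk of constant bias, replacing one step at a time as in Lindeberg's method \cite{Lindeberg}.

The difficulty is that nodes of different degrees start hearing from their neighbors at very different times. A small set of high-degree nodes could amplify correlated noise among low-degree nodes, and cancel the bias on which those nodes rely. We weight each node by how much it amplifies its input, and bound the weighted noise by a symmetrization argument. The resulting estimate does not deteriorate over time, however many scales of degree the graph has. Once the correct opinion has a large lead, an energy argument shows that it wins under every update order.

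\subsection{Related Work}

Cascades were first studied for Bayesian agents \cite{Banerjee,BHW}. For synchronous majority dynamics, Mossel, Neeman and Tamuz \cite{MNT} showed that a clear majority on an expander grows to a consensus. Our last stage uses expansion in the same way, as does that of \cite{FILW}. Goel and Sah \cite{GS} recently treated unbiased synchronous dynamics on sparse random graphs. In these synchronous models everyone starts with a public opinion, so no one can copy an early speaker.

Two papers extend \cite{FILW} to particular graphs of unbounded degree. Bahrani, Immorlica, Mohan and Weinberg \cite{BIMW} prove that preferential attachment trees and balanced trees end in a correct majority. The closest result to ours is by Mohan and Pra\l at \cite{MP}. They prove that $G(n,p)$ reaches the correct consensus when $p=o(1)$ is above the connectivity threshold, and that it fails with constant probability when $p$ is constant. Their proof exposes random edges as the process runs, a device we borrow for the example in Appendix~\ref{sec:tower}. Theorem~\ref{thm:main} applies to fixed graphs. Combined with the spectral bound of \cite{Oliveira}, it recovers their positive result for $np\ge C(\delta)\ln n$.

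An unpublished course report \cite{CZ} announces that regular expanders of any degree reach a consensus. By Proposition~\ref{prop:split}, this cannot hold with probability $1-o(1)$ for fixed $\lambda$.

\section{Model and Preliminaries}

Let $G=(V,E)$ be a connected graph on $n\ge2$ nodes, with neighborhoods $N(v)$, degrees $d(v)$ and maximum degree $\Delta$. Write $\Vol(S)=\sum_{v\in S}d(v)$, $\Vol=\Vol(V)$ and $\pi(S)=\Vol(S)/\Vol$. The correct opinion is red, or $+1$, and the incorrect one is blue, or $-1$. Signals are independent and are red with probability $1/2+\delta$, where $0<\delta<1/2$.

We give each node a Poisson clock of rate one, and the node updates when its clock rings. This produces the same sequence of updates as the discrete model. Let $x_t(v)\in\{-1,0,1\}$ be the announcement of $v$ at time $t$, with $0$ for silence, and let $U_t$ be the set of nodes that have announced. The \emph{tally} of $v$ is $Y_t(v)=\sum_{u\in N(v)}x_t(u)$. An updating node announces the sign of its tally, or its signal if the tally is zero. Almost surely the process reaches a stable state in which every node has announced \cite[Proposition 1]{FILW}.

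We reveal a signal only when its owner first announces. Define $\sg(y)$ to be the sign of $y$ for $y\ne0$, and $\sg(0)=2\delta$. The \emph{would-be opinion} of $v$ is $\varphi_t(v)=\sg(Y_t(v))$. If $v$ first announces at time $t$, its announcement has conditional mean $\varphi_{t-}(v)$. By the \emph{drift} of a quantity we mean its conditional expected rate of change. A bounded quantity minus the integral of its drift is a martingale.

For functions on $V$, put $\ip fg=\sum_v\pi(v)f(v)g(v)$, $\|f\|^2=\ip ff$ and $\bar f=\ip f1$. Products of functions are pointwise. Let $Pf(v)$ be the average of $f$ over $N(v)$, and let $P_\perp f=Pf-\bar f$. The operator $P$ is self-adjoint and preserves means.

\begin{definition}[Expansiveness]
$G$ is a $\lambda$-expander if $\|P_\perp f\|\le\lambda\|f-\bar f\|$ for all $f$.
\end{definition}
This is the definition in \cite{FILW}, since $P$ is similar to the normalized adjacency matrix. It implies
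\begin{equation}\label{eq:mix}
\|Pf\|^2\le\bar f^2+\lambda^2\|f\|^2,\qquad |\ip f{Pf}-\bar f^2|\le\lambda\|f\|^2 .
\end{equation}

\begin{definition}[Sparsity]
The density and the maximum density of $G$ are
\[\sigma=\sum_u\pi(u)\,\pi(N(u)),\qquad \eta=\max_u\pi(N(u)).\]
\end{definition}
We have $\sigma\le\eta\le\Delta^2/\Vol$, and $\sigma=\eta=d/n$ for $d$-regular graphs. Since $\pi(u)\le\pi(N(u))$, we also have $\pi(u)\le\eta$ and $\sum_u\pi(u)^2\le\sigma$.

We need a form of Freedman's inequality that keeps the variance as a prefactor.

\begin{lemma}\label{lem:tail}
Let $Z$ be a martingale on a bounded time interval with $Z_0=0$, jumps of size at most $b$, and predictable quadratic variation at most $W$. For $y>0$,
\[\Pr[\sup|Z|\ge y]\le\frac{8W}{y^2}\exp\Big(-\frac{y^2}{16(W+yb)}\Big).\]
\end{lemma}
\begin{proof}
Let $\theta=y/(4(W+yb))$. Since $\theta b\le1$, the usual exponential supermartingale \cite{Freedman} gives $\E\cosh(\theta Z_t)\le e^{\theta^2W}$. Doob's inequality for $\cosh(\theta Z)-1$ bounds the probability by $(e^{\theta^2W}-1)/(\cosh(\theta y)-1)$. The numerator is at most $\theta^2We^{\theta y/4}$, and the denominator is at least $(\theta y)^2e^{\theta y/2}/8$.
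\end{proof}

\section{Examples}

We begin with three obstacles to a correct consensus. They show what a positive result can hope to achieve.

\paragraph{Few Independent Voices}
Call a node a \emph{seed} if it announces before all its neighbors.

\begin{proposition}\label{prop:lower}
On any graph, a blue consensus has probability at least $(1/2-\delta)^{\sum_v1/(d(v)+1)}$.
\end{proposition}
\begin{proof}
If all seeds have blue signals, then by induction every announcement is blue. The number $Z$ of seeds depends only on the clocks and has mean $\sum_v1/(d(v)+1)$. By Jensen's inequality, $\E(1/2-\delta)^Z\ge(1/2-\delta)^{\E Z}$.
\end{proof}

\paragraph{Dense Expanders}
A dense expander may fail to agree on anything.

\begin{proposition}\label{prop:split}
For every $\delta$ and $\lambda>0$, there are arbitrarily large regular $\lambda$-expanders on which the probability of reaching no consensus is bounded away from zero.
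\end{proposition}
\begin{proof}
Fix $k\ge\max(2,1/\lambda)$ and take blocks $A_1,B_1,\dots,A_k,B_k$ of size $m\to\infty$. Join all pairs of nodes, except those between $A_i$ and $B_i$ for the same $i$. The degree is $(2k-1)m-1$, and the other adjacency eigenvalues are $-1$ and $-1\pm m$. So this is a $\lambda$-expander for large $m$.

Let $a_i,b_i$ count the announced nodes in $A_i,B_i$, and let $D=\sum_i(a_i-b_i)$. While all announcements are red in the $A$-blocks and blue in the $B$-blocks, a silent node has tally $D+b_i$ in $A_i$ and $D-a_i$ in $B_i$. The tally of an announced node differs from this by one.

Fix a large $J$. With probability bounded away from zero, the first $2kJ$ updates visit $A_1,B_1,\dots,A_k,B_k$ cyclically, using distinct nodes whose signals are red in the $A$-blocks and blue in the $B$-blocks. The formulas above show that each of these nodes announces its signal.

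The remaining nodes first announce in uniformly random order. After $j$ of them, put $z=J+j/(2k)$. By Hoeffding's inequality for sampling without replacement, a given block count differs from $z$ by more than $z/(8k)$ with probability at most $2e^{-z/(64k^3)}$. For large $J$, these bounds sum to less than $1/2$ over all $j$ and all blocks. If no such deviation occurs, then $|D|+1<\min_i\min(a_i,b_i)$ forever. The $A$-blocks then end red and the $B$-blocks end blue.
\end{proof}

\paragraph{Sparse Expanders with Many Scales}
If $\lambda$ is too large compared with $\delta$, a tiny group of high-degree nodes can pass its opinion to a group of lower degree, and so on through the graph. Appendix~\ref{sec:tower} proves the following.

\begin{theorem}\label{thm:tower}
Let $4\delta/(1+2\delta)<\lambda<1$. There is $p=p(\delta,\lambda)>0$ such that, for every $\eta_0>0$, there are arbitrarily large $\lambda$-expanders with $\eta\le\eta_0$ on which a blue consensus has probability at least $p$.
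\end{theorem}

\section{Majority and Consensus}

We now state the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,A>0$ with the following property. Let $G$ be a $\lambda$-expander with $\lambda\le c\delta$, and put $K=\delta^{-A}$. Then the process ends in a red consensus with probability at least
\[1-K\sigma\,e^{-1/(K\eta)}.\]
\end{theorem}

\begin{corollary}\label{cor:classes}
Fix $\delta$, and let $q$ be the probability that a $\lambda$-expander with $\lambda\le c\delta$ does not end in a red consensus.
\begin{enumerate}
\item If $G$ is $d$-regular, then $(1/2-\delta)^{n/(d+1)}\le q\le K(d/n)e^{-n/(Kd)}$.
\item If $G$ has arboricity at most $a$, then $q\le Ka\Delta/|E|$.
\item If $G$ has arboricity at most a fixed $a$, then $q\le2K\lambda+o(1)$, with no condition on $\Delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part 1 combines Theorem~\ref{thm:main} with Proposition~\ref{prop:lower}. For part 2, orient the edges with out-degrees at most $a$. Then $\sum_{uv\in E}d(u)d(v)\le a\Delta\Vol$, so $\sigma\le2a\Delta/\Vol$.

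For part 3, let $H$ be the set of nodes of degree above $\sqrt\Vol$. The same orientation gives $\sigma\le2\pi(H)+2a/\sqrt\Vol$. By \eqref{eq:mix}, $\pi(H)^2-\lambda\pi(H)\le\ip{\one_H}{P\one_H}\le2a|H|/\Vol=o(1)$. Hence $\pi(H)\le\lambda+o(1)$.
\end{proof}

The proof of Theorem~\ref{thm:main} has two stages. Section~\ref{sec:early} shows that the would-be opinions stay biased toward red until a small time $t_1$. Section~\ref{sec:late} shows that the resulting lead grows to $\bar x\ge1/2$, and that such a lead cannot be lost.

Throughout the proof, $C$ denotes an absolute constant that may change from line to line. We choose a small absolute constant $\varepsilon$, and then $c\le\varepsilon$ sufficiently small in terms of $\varepsilon$. No $C$ depends on these two choices. Increasing $\lambda$ if necessary, we set
\[\lambda=c\delta,\qquad t_1=\varepsilon\delta,\qquad\kappa=\varepsilon^2\delta^2 .\]
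We may assume $\sigma\le\lambda^2\delta^2$, since otherwise the theorem is vacuous for large $A$. Call a quantity \emph{negligible} if it is at most $K\sigma e^{-1/(K\eta)}$ for some $K=\delta^{-O(1)}$.

\subsection{Low Density and Correctness}\label{sec:early}

By time $t$, a node $v$ has heard about $td(v)$ announcements. A majority of $s$ independent votes multiplies a small bias by about $\sqrt s$, until the bias saturates. We therefore define the weights
\[\ell(s)=\min(1+\sqrt s,\,1/\delta),\qquad L_t(v)=\ell(td(v)).\]
For $0<\tau\le t$ they satisfy
\begin{equation}\label{eq:L}
1\le L_\tau\le L_t\le1/\delta,\qquad L_t\le\sqrt{t/\tau}\,L_\tau,\qquad\|L_t\|^2\le\bar L_t/\delta .
\end{equation}

\subsubsection{Bounding the expectation}

We first consider a node whose neighbors vote independently. Let $S_r$ be a sum of $\mathrm{Poisson}(r)$ many independent signs of mean $\delta$. Call $s$ \emph{small} if $s\le32/\delta^2$, and \emph{large} otherwise. Put $\psi_s=\sg$ for small $s$. For large $s$, let $\psi_s(y)$ be $4y/(\delta s)-1$ truncated to $[-1,1]$. In both cases $\psi_s$ is nondecreasing and $\psi_s\le\sg$.

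\begin{lemma}\label{lem:one}
There is an absolute constant $0<\alpha\le1/8$ such that $\E\psi_s(S_s)\ge\delta+2\alpha\delta\ell(s)$ for all $s>0$. The increments of $y\mapsto\E\psi_s(y+S_r)$ on the integers are at most $C/\sqrt{1+r}$ for small $s$, and at most $4/(\delta s)$ for large $s$.
\end{lemma}
\begin{proof}
For large $s$, Chebyshev's inequality gives $\Pr[S_s<\delta s/2]\le1/8$. Hence $\E\psi_s(S_s)\ge3/4\ge\delta+2\alpha$. The bound on increments is immediate.

For small $s$, let $\mu_k$ be the mean of $\sg$ applied to a sum of $k$ signs. For $k=2j+1$ we have $\mu_k=F_k(\delta)$, where
\[F_k(z)=k\binom{2j}{j}4^{-j}\int_0^z(1-w^2)^j\,dw.\]
This is the bias of a majority of $k$ votes. It increases with odd $k$, and the formula gives $F_k(\delta)\ge\min(\delta\sqrt k,1)/C$ and $F_3(\delta)\ge11\delta/8$. For even $k\ge2$, majority with a fair tie-break has the same bias as majority of $k-1$ votes. So $\mu_k=F_{k-1}(\delta)+2\delta\Pr[\text{tie}]$. In particular $\mu_2\ge7\delta/4$, while $\mu_0=2\delta$ and $\mu_1=\delta$.

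Thus every $k\ne1$ satisfies both $\mu_k\ge11\delta/8$ and $\mu_k\ge\delta\ell(k)/C$. Averaging these with weights $7/8$ and $1/8$ gives $\mu_k\ge\delta+\delta\ell(k)/C$. A $\mathrm{Poisson}(s)$ variable $k$ satisfies $k\ne1$ and $\ell(k)\ge\ell(s)/4$ with probability at least $1/2$. (For $s\le9$ use $\Pr[k=1]\le1/e$, and for $s>9$ use Chebyshev's inequality.) This proves the first claim.

Finally, the increments are at most $2\max_j\Pr[S_r=j]$. By Fourier inversion, this maximum is at most the average of $e^{-r(1-\cos\theta)}$ over the circle, which is at most $C/\sqrt{1+r}$.
\end{proof}

Fix a target time $t$. For $0\le\tau\le t$ and each node $v$, define
\[h^v_\tau(y)=\E\,\psi_{td(v)}\big(y+S_{(t-\tau)d(v)}\big).\]
Let $\Gamma_\tau(v)\le C$ be the bound on its increments given by Lemma~\ref{lem:one}, and let $\omega_t(v)=\int_0^td(v)\Gamma_\tau(v)^2d\tau$. With $s=td(v)$, we have $\omega_t(v)\le C\ln(1+s)\le C\sqrt s$ for small $s$, and $\omega_t(v)=16/(\delta^2s)$ for large $s$. Checking the two cases gives
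\begin{equation}\label{eq:gamma}
d(v)\Gamma_\tau(v)\le\frac{CL_t(v)}{\sqrt{t(t-\tau)}},\qquad\omega_t(v)\le CL_t(v),\qquad\int_0^\infty\omega_t(v)\frac{dt}t\le\frac C\delta .
\end{equation}

Let $M_{t,\tau}(v)$ be the martingale obtained from $h^v_\tau(Y_\tau(v))$ by subtracting its initial value and the integral of its drift. Write $M_t=M_{t,t}$. Define the \emph{deficit} $e_\tau=(\delta-P\varphi_\tau)_+$, which lies in $[0,2]$.

\begin{lemma}\label{lem:compare}
We have $|M_{t,\tau}|\le C/\delta$. Moreover, for an absolute constant $C_0$, pointwise on $V$,
\[\varphi_t\ge\delta+2\alpha\delta L_t-R_t+M_t,\qquad\text{where}\quad R_t=C_0L_t\int_0^t\frac{e_\tau+P\one_{U_t}}{\sqrt{t(t-\tau)}}\,d\tau .\]
\end{lemma}
\begin{proof}
Fix $v$ and $\tau$. Put $y=Y_\tau(v)$, $D^\pm=h^v_\tau(y\pm1)-h^v_\tau(y)$ and $g=(D^+-D^-)/2\in[0,\Gamma_\tau(v)]$. By the definition of $h$,
\[\partial_\tau h^v_\tau(y)=-d(v)\Big(\frac{1+\delta}2D^++\frac{1-\delta}2D^-\Big).\]
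Divide this term equally among the neighbors of $v$. A silent neighbor $u$ then contributes exactly $g(\varphi_\tau(u)-\delta)$ to the drift. An announced neighbor changes the tally by at most $2$, so it contributes at most $3\Gamma_\tau(v)$ in absolute value. Its contribution is therefore at least $g(\varphi_\tau(u)-\delta)-4\Gamma_\tau(v)$.

Summing over neighbors, the drift is at most $3d(v)\Gamma_\tau(v)$ in absolute value, and it is at least
\[-d(v)\Gamma_\tau(v)\big(e_\tau(v)+4P\one_{U_t}(v)\big).\]
Integrate using \eqref{eq:gamma}. Both claims follow, because $|h|\le1$, $h^v_t(Y_t(v))\le\varphi_t(v)$, and $h^v_0(0)\ge\delta+2\alpha\delta L_t(v)$ by Lemma~\ref{lem:one}.
\end{proof}

\subsubsection{Bounding the variance}

Next we bound the part of the noise $M_t$ that survives averaging over neighborhoods. Call $t$ \emph{noisy} if $\ip{L_t}{(PM_t)^2}>C_1\lambda^2\bar L_t^2$, where $C_1$ is a large absolute constant. Let $\mathcal B\subseteq(0,t_1]$ be the set of noisy times up to $t_1$.

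\begin{lemma}\label{lem:noise}
The probability that $\int_{\mathcal B}dt/t>\kappa$ is negligible.
\end{lemma}
\begin{proof}
Fix $t$, and write $L=L_t$ and $\Psi_\tau=\ip L{(PM_{t,\tau})^2}$. A ring of $u$ at time $\tau$ changes $M_{t,\tau}$ pointwise by at most $2f_u$, where $f_u=\Gamma_\tau\one_{N(u)}$. Since $\Psi$ is a squared norm of a martingale, its drift is the expected squared norm of the jumps per unit time. This is at most $4\sum_u\ip L{(Pf_u)^2}$.

Let $B(u,w)=\sum_{v\in N(u)\cap N(w)}\Gamma_\tau(v)$. This is symmetric, and $Pf_u(w)=B(u,w)/d(w)$. Because $L$ is nondecreasing in the degree,
\[\frac{L(w)}{d(w)}\le\frac{L(u)}{d(w)}+\frac{L(w)}{d(u)} .\]
Exchanging $u$ and $w$ in the second term, and then applying \eqref{eq:mix}, gives
\begin{equation}\label{eq:sym}
\sum_u\ip L{(Pf_u)^2}=\frac1\Vol\sum_{u,w}\frac{L(w)B(u,w)^2}{d(w)}\le2\sum_uL(u)\|Pf_u\|^2\le2\sum_uL(u)\big(\lambda^2\|f_u\|^2+\bar f_u^2\big).
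\end{equation}
We integrate the two terms over $\tau$. By \eqref{eq:mix}, \eqref{eq:L} and \eqref{eq:gamma},
\[\int_0^t\sum_uL(u)\|f_u\|^2d\tau=\ip{\omega_t}{PL}\le C\ip L{PL}\le C(\bar L^2+\lambda\bar L/\delta)\le C\bar L^2 .\]
Cauchy--Schwarz gives $\bar f_u^2\le\pi(N(u))\|f_u\|^2$, and so
\[W_t:=\int_0^t\sum_u\bar f_u^2\,d\tau\le\sum_u\pi(u)\,\pi(N(u))\,P\omega_t(u).\]
By \eqref{eq:gamma}, both $W_t$ and $\int_0^\infty W_t\,dt/t$ are at most $C\sigma/\delta$. The integrated drift of $\Psi$ is therefore at most $C\lambda^2\bar L^2+C\sigma/\delta^2\le C\lambda^2\bar L^2$.

For large $C_1$, it follows that $t$ can be noisy only if the martingale part of $\Psi$ exceeds $\lambda^2$. Since $L$ and $|M_{t,\tau}|$ are at most $C/\delta$, a ring of $u$ changes $\Psi$ by at most $C\delta^{-2}\bar f_u\le C\delta^{-2}\eta$. The predictable quadratic variation is thus at most $C\delta^{-4}W_t\le C\delta^{-5}\eta$. Lemma~\ref{lem:tail} gives
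\[\Pr[t\text{ is noisy}]\le KW_t\,e^{-1/(K\eta)}\]
for some $K=\delta^{-O(1)}$. Integrate against $dt/t$ and apply Markov's inequality.
\end{proof}

We also need the martingale parts of $\bar x_t$ and $\pi(U_t)$. On $[0,2]$, each has jumps at most $2\eta$ and predictable quadratic variation at most $8\sum_u\pi(u)^2\le8\sigma$. Call a run \emph{typical} if both stay within $\lambda^2$ of zero on $[0,2]$ and $\int_{\mathcal B}dt/t\le\kappa$. By Lemmas~\ref{lem:tail} and~\ref{lem:noise}, a run is typical except with negligible probability.

The rest of the proof is deterministic. In a typical run,
\begin{equation}\label{eq:typ}
\pi(U_t)\le2t\quad(t_1\le t\le2),\qquad|\mathcal B\cap(0,t)|\le\kappa t\quad(t>0),
\end{equation}
where $|\cdot|$ is Lebesgue measure. The first bound holds because $\pi(U_t)$ has drift at most $1$ and $\lambda^2\le t_1$.

\subsubsection{Preserving the bias}

Define a target level and the weighted shortfall from it by
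\[m_t=\delta+\alpha\delta\bar L_t,\qquad Q_t=\ip{L_t}{(m_t-P\varphi_t)_+^2}.\]
Call $t$ \emph{good} if $Q_t\le\varepsilon\delta^2\bar L_t^2$.

\begin{proposition}\label{prop:good}
In a typical run, every time in $(0,t_1]\setminus\mathcal B$ is good.
\end{proposition}
\begin{proof}
Before the first ring we have $\varphi\equiv2\delta$, and $m_t\le2\delta$ for small $t$. So all sufficiently small times are good. It suffices to show that if the claim holds on $(0,t')$, then it holds for each $t\le t_1$ in $[t',(1+\kappa)t']\setminus\mathcal B$. For such a $t$, the times in $(0,t)$ that are not good have measure at most $2\kappa t$. We split $R_t$ into three parts.

\emph{Deficits at good times.} Where $e_\tau>0$, we have $m_\tau-P\varphi_\tau=e_\tau+\alpha\delta\bar L_\tau$. The square of this is at least $4\alpha\delta\bar L_\tau e_\tau$, and also at least $e_\tau^2$. So for good $\tau<t$, \eqref{eq:L} gives
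\[\ip{L_t}{e_\tau}\le C\sqrt{t/\tau}\,\varepsilon\delta\bar L_t,\qquad\|L_te_\tau\|^2\le\sqrt{t/\tau}\,\varepsilon\delta\bar L_t^2 .\]
The integral $\int_0^t(\tau(t-\tau))^{-1/2}d\tau$ is an absolute constant. Using the triangle inequality for the norm, this part of $R_t$ has mean at most $C\varepsilon\delta\bar L_t$ and squared norm at most $C\varepsilon\delta\bar L_t^2$.

\emph{Deficits at other times.} The integral of $(t(t-\tau))^{-1/2}$ over a set of measure $2\kappa t$ is at most $2\sqrt{2\kappa}$. This part is therefore at most $C\varepsilon\delta L_t$ pointwise. By \eqref{eq:L}, it obeys the same two bounds.

\emph{Repeated announcements.} By \eqref{eq:typ}, $\pi(U_t)\le2\varepsilon\delta$. This part is therefore at most $C\varepsilon\delta L_t+CL_t|P_\perp\one_{U_t}|$, and $\|P_\perp\one_{U_t}\|\le\lambda\sqrt{2\varepsilon\delta}$. The last term has mean at most $C\|L_t\|\lambda\sqrt{\varepsilon\delta}\le C\varepsilon\delta\bar L_t$, and squared norm at most $C\delta^{-2}\lambda^2\varepsilon\delta\le C\varepsilon\delta$. So the same two bounds hold again.

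For small $\varepsilon$ we conclude that $\bar R_t\le\alpha\delta\bar L_t$ and $\|R_t\|^2\le\delta\bar L_t^2$. Apply $P$ to the inequality of Lemma~\ref{lem:compare}. The bound on $\bar R_t$ gives
\[P\varphi_t\ge m_t+P_\perp(2\alpha\delta L_t-R_t)+PM_t .\]
We have $\|2\alpha\delta L_t-R_t\|^2\le4\delta\bar L_t^2$ and $L_t\le1/\delta$, and $t$ is not noisy. Hence
\[Q_t\le\frac{2\lambda^2}\delta\cdot4\delta\bar L_t^2+2C_1\lambda^2\bar L_t^2=(8+2C_1)c^2\delta^2\bar L_t^2 .\]
This is at most $\varepsilon\delta^2\bar L_t^2$ for small $c$.
\end{proof}

\begin{corollary}\label{cor:lead}
In a typical run, $\bar x_{t_1}\ge13\lambda\sqrt{t_1}$.
\end{corollary}
\begin{proof}
We first show that most degrees are large. Apply \eqref{eq:mix} to a vector of independent uniform signs and take expectations. This gives $\sum_v\pi(v)/d(v)\le\sigma+\lambda^2\le2\delta^2$. So the nodes of degree at least $1/(4\delta^2)$ carry at least half the volume, and $\bar L_t\ge\sqrt{t_1}/(6\delta)$ for $t\ge t_1/2$.

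At a good time, $\bar\varphi_t\ge m_t-\sqrt{Q_t}\ge\delta+\alpha\delta\bar L_t/2$, provided $\sqrt\varepsilon\le\alpha/2$. The drift of $\bar x_t$ is at least $\bar\varphi_t-3\pi(U_t)$. At good times up to $t_1$ it is therefore at least $\delta/2+\alpha\delta\bar L_t/2$. The other times have measure at most $\kappa t_1$, and there the drift is at least $-2$. For small $\varepsilon$, the term $\delta/2$ pays for this loss. The good times in $[t_1/2,t_1]$ have measure at least $t_1/4$, so
\[\bar x_{t_1}\ge\frac{t_1}4\cdot\frac{\alpha\sqrt{t_1}}{12}-\lambda^2=\frac{\alpha\varepsilon\delta}{48}\sqrt{t_1}-\lambda^2 .\]
This is at least $13\lambda\sqrt{t_1}$ for small $c$.
\end{proof}

\subsection{Expansion and Consensus}\label{sec:late}

The lead is now large enough that expansion alone makes it grow.

\begin{lemma}\label{lem:grow}
In a typical run, $\bar x_T\ge1/2$ for some $T\le2$.
\end{lemma}
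\begin{proof}
Let $T$ be the first time after $t_1$ at which $\bar x_t\ge1/2$ or $\bar x_t\le10\lambda\sqrt t$. For $t_1\le t<\min(T,2)$, Chebyshev's inequality and \eqref{eq:typ} give
\[\pi\{v:Y_t(v)\le0\}\le\frac{\|P_\perp x_t\|^2}{\bar x_t^2}\le\frac{\lambda^2\pi(U_t)}{100\lambda^2t}\le\frac1{50}.\]
So the drift of $\bar x_t$ is at least $0.96-\bar x_t\ge0.4$. For $t_1\le t\le\min(T,2)$, Corollary~\ref{cor:lead} then gives
\[\bar x_t\ge13\lambda\sqrt{t_1}+0.4(t-t_1)-2\lambda^2>10\lambda\sqrt t,\]
where we used $\lambda\le\sqrt{t_1}/13$. Thus the second stopping condition does not occur by time $\min(T,2)$. If $T>2$, the same bound gives $\bar x_2>1/2$, a contradiction.
\end{proof}

The last step uses the standard energy of threshold dynamics \cite{GO}, a version of which proves stabilization in \cite{FILW}.

\begin{lemma}\label{lem:lock}
Suppose $\lambda\le1/16$ and $\pi(v)<1/3$ for all $v$. If $\bar x_T\ge1/2$ at some time $T$, the process ends in a red consensus.
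\end{lemma}
\begin{proof}
An update at $v$ changes $\ip x{Px}$ by $2(x^{\rm new}(v)-x^{\rm old}(v))Y(v)/\Vol$, which is nonnegative. Applying \eqref{eq:mix} at times $T$ and $t\ge T$ gives $\bar x_t^2\ge1/4-2\lambda>1/9$. One update changes $\bar x$ by less than $2/3$, so $\bar x_t>1/3$ forever.

In the final state, the blue set $B$ thus has $\pi(B)<1/3$. At least half the neighbors of each blue node are blue, so
\[\pi(B)/2\le\ip{\one_B}{P\one_B}\le\pi(B)^2+\lambda\pi(B).\]
Since $1/3+\lambda<1/2$, the set $B$ is empty.
\end{proof}

We have $\pi(v)\le\sqrt\sigma<1/3$, so Lemmas~\ref{lem:grow} and~\ref{lem:lock} show that typical runs end in a red consensus. This proves Theorem~\ref{thm:main}.\qed

\subsection{Bounded Degree}

In the setting of \cite{FILW}, a refinement of their two-stage argument gives an explicit constant.

\begin{theorem}\label{thm:bounded}
Fix $\delta$, $\Delta\ge2$ and $\lambda<2\delta/(1+2\delta)$. A $\lambda$-expander of maximum degree at most $\Delta$ ends in a red consensus with probability $1-e^{-\Omega(n)}$.
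\end{theorem}
\begin{proof}
Let $b_0=1/2-\delta$. Choose $\xi>0$ so that $b_1=b_0+4\xi<1/2$ satisfies $\lambda<(1-2b_1)/(2-2b_1)$. Choose $T$ with $e^{-T}\le\xi$, and then $r$ with $\Delta^rT^{r+1}/(r+1)!\le\xi$. Let $B$ be the current set of nodes that are not red.

Given the clocks, each announcement is an odd monotone Boolean function of the signals. Such a function is red with probability at least $1/2+\delta$ (\cite{MNT}; see \cite[Theorem 2]{FILW}). Let $I_v$ indicate that either $v\in B$ at time $T$, or some walk of $r$ edges ending at $v$ has its nodes ring at increasing times in $[0,T]$. Then $\E I_v\le b_0+2\xi$, and $I_v$ depends only on the clocks and signals within distance $r$ of $v$. The clock and signal of one node affect $\sum_v\pi(v)I_v$ by at most $\Delta^{r+2}/n$. By McDiarmid's inequality, $\pi(B)\le b_0+3\xi$ at time $T$ with probability $1-e^{-\Omega(n)}$.

A node outside $B'=\{v:P\one_B(v)\ge1/2\}$ announces red when it updates. If $b=\pi(B)\le b_1$, then $P\one_B$ has mean $b$ and variance at most $\lambda^2b(1-b)$. Cantelli's inequality gives
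\[\pi(B')\le\frac{\lambda^2b(1-b)}{\lambda^2b(1-b)+(1/2-b)^2}\le(1-\rho)b\]
for a constant $\rho>0$, because $\lambda(1-b)<1/2-b$ throughout $[0,b_1]$.

Put $\theta=\rho/(2\Delta)$. While $b\le b_1$, the drift of $e^{\theta\Vol(B)}$ is at most $e^{\theta\Vol(B)}(-\theta\rho+2\theta^2\Delta)\Vol(B)=0$. By optional stopping, $b$ ever exceeds $b_1$ with probability at most $e^{-\theta\xi\Vol}$. If it does not, the final state has $B\subseteq B'$ and $\pi(B')\le(1-\rho)\pi(B)$, so $B$ is empty.
\end{proof}

\section{Conclusion}

On expanders, small density suffices for a correct consensus, and the expansion needed for this is $\lambda=\Theta(\delta)$. Three questions remain. The first is the exact threshold, which lies between $c\delta$ and $4\delta/(1+2\delta)$. The second is whether bounded-degree or regular graphs tolerate much larger $\lambda$, since the example in Theorem~\ref{thm:tower} relies on widely separated degrees. The third is whether the bound $2K\lambda+o(1)$ for bounded arboricity can be improved to $o(1)$ in the presence of nodes of linear degree. This is the case of the question in \cite{FILW} that we leave open.

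\appendix
\section{An Additional Example: A Cascade Across Scales}\label{sec:tower}

We prove Theorem~\ref{thm:tower}. The graph has a small dense core, which turns blue with constant probability, followed by classes of rapidly decreasing degree. Each class makes up its mind while the later ones are still announcing their own signals. Notation in this appendix is local.

\subsection{The Graph}

Put $\gamma=2\delta$ and choose $f$ with $\gamma/(1+\gamma)<f<\lambda/2$. Let $\rho=f-(1-f)\gamma>0$ and $\varepsilon=\rho/10$. Fix integers $m\ge2/\varepsilon$ and $k\ge\max(2m+2,2/\eta_0)$. For $1\le i,j\le k$ define
\[Q_{ij}=\frac{1-2f}k+\frac fm\,\one[\text{the distance from $i$ to $j$ modulo $k$ lies in }\{1,\dots,m\}].\]
This matrix is symmetric and stochastic. Its entries are at most $\varepsilon$, and its nontrivial eigenvalues lie in $[-2f,2f]$.

The indices $i\le m+1$ form the \emph{core}. The \emph{support} of $i$ is the core if $i$ is in the core, and $\{j:j<i\}$ otherwise. Each row of $Q$ has weight at least $f$ on its support.

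Let $b\to\infty$ through the integers, and put $N=b^{10k}$. Set $d_i=N$ in the core and $d_i=N/b^{i-m-1}$ outside it. Take classes $V_i$ of size $N^2/d_i$, and join distinct nodes of $V_i$ and $V_j$ independently with probability $Q_{ij}d_id_j/N^2=Q_{ij}d_i/|V_j|$. Note that $d_i\ge N^{0.9}$ and $n\le kN^{1.1}$.

With probability $1-o(1)$, all degrees in $V_i$ are $(1+o(1))d_i$, and so $\eta\le(1+o(1))/k\le\eta_0$. For expansion we use \cite[Theorem 3.1]{Oliveira}. It states that if edges are independent and the minimum expected degree is $d\gg\ln n$, then with probability $1-o(1)$ the normalized adjacency matrix is within $O(\sqrt{\ln n/d})$, in operator norm, of that of the expected weighted graph. Up to $o(1)$, the eigenvalues of the latter are those of $Q$ together with zeros. So the graph is a $\lambda$-expander with probability $1-o(1)$.

It now suffices to bound the probability of a blue consensus, averaged over the graph, from below by a constant independent of $k$.

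\subsection{The Cascade}

Let $J$ be a large integer depending only on $m$ and $\rho$. Put
\[\theta=\frac1{10J(m+1)},\qquad t_0=\frac\theta N,\qquad t_*=\frac{b^{1/3}}{d_k},\qquad t^+=t+\frac JN .\]
Let $\mathcal A$ be the event that each core class has exactly $J$ rings before $t_0$, by distinct nodes with blue signals. Its probability tends to a positive constant that does not depend on $k$. We condition on $\mathcal A$.

Let $q_j(t)$ be the fraction of $V_j$ that has announced by time $t$, and let $\xi_j(t)$ be the average of $x_t$ on $V_j$. With probability at least $0.9-o(1)$, the clocks have the following properties.
\begin{itemize}
\item No clock rings twice before $t_*$. This holds because $nt_*^2\to0$.
\item On $[t_0,t_*]$, we have $q_j(t)=(1\pm\varepsilon)t$ outside the core and $q_j(t)=(1\pm\varepsilon)t^+$ in the core. This is the law of large numbers for Poisson processes, since $|V_j|t_0\ge\theta b$ outside the core and $J$ is large.
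\end{itemize}
Fix such clocks, and expose each edge when its second endpoint rings. The tally of a node of $V_i$ ringing at time $t$ is then a sum of independent terms bounded by $1$. Its mean is $d_i\sum_jQ_{ij}\xi_j(t-)$, and its variance is at most $d_i\sum_jQ_{ij}q_j(t)$.

\emph{The core starts blue.} The expected number of edges between core and non-core nodes that both ring before $t_0$ is at most $J(m+1)\cdot2Nt_0=0.2$. If there are none, all core announcements before $t_0$ are blue.

\emph{Later classes start with their signals.} Let $j$ be outside the core. A node of $V_j$ that rings before $b^{-1/3}/d_j$ fails to be a seed with probability $o(1)$, independently of the other nodes of $V_j$. Its announcement is at most its signal, plus $2$ if it is not a seed. Apply Hoeffding's inequality to all initial segments of at least $\theta b/2$ such nodes. With probability $1-o(1)$, for all such $j$,
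\begin{equation}\label{eq:early}
\xi_j(t)\le(\gamma+3\varepsilon)t\qquad\text{for }t_0\le t\le b^{-1/3}/d_j .
\end{equation}

\emph{Each class turns blue in turn.} A \emph{mistake} is a red announcement in $(t_0,t_*]$ made either by a core node, or by a node of a non-core class $V_i$ after time $b^{1/6}/d_i$. Consider a ring in $V_i$ at time $t$ that could be a mistake. Suppose the core started blue, \eqref{eq:early} has held so far, and there has been no mistake.

Core classes then have $\xi_j\le-(1-\varepsilon)t^+$. Non-core classes with $t\ge b^{1/3}/d_j$ have $\xi_j\le-(1-2\varepsilon)t$. If $i$ is outside the core, then $t^+=(1+o(1))t$, and every non-core $j<i$ has $t\ge b^{1/3}/d_j$. Hence $\xi_j\le-(1-3\varepsilon)t^+$ on the support of $i$ in all cases.

At most one non-core class has $b^{-1/3}<td_j<b^{1/3}$, and for it $\xi_j\le2t^+$. All remaining classes have $\xi_j\le(\gamma+3\varepsilon)t^+$. So the mean of the tally is at most
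\[d_it^+\big(-f(1-3\varepsilon)+(1-f)(\gamma+3\varepsilon)+2\varepsilon\big)=-\rho d_it^+/2,\]
and its variance is at most $2d_it^+$. By Bernstein's inequality, this ring is a mistake with probability at most $e^{-\rho^2d_it^+/20}$.

Outside the core, $d_it^+\ge b^{1/6}$ and $n$ is polynomial in $b$, so these bounds sum to $o(1)$. For the $r$th node to ring in a core class, $d_it^+\ge r/2$. The core therefore contributes at most $(m+1)\sum_{r>J}e^{-\rho^2r/40}\le0.1$ for large $J$.

Altogether, with probability at least $0.6-o(1)$ given $\mathcal A$, no clock rings twice before $t_*$ and every announcement in $(b^{1/6}/d_k,t_*]$ is blue. All degrees are at least $d_k/2$ with probability $1-o(1)$. By Chernoff's bound and a union bound, with probability $1-o(1)$ every node has more neighbors that first ring in this interval than neighbors that ring before it. This remains true given $\mathcal A$, whose probability is bounded below.

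On these events every tally is negative at time $t_*$. All later announcements are then blue, and the process ends in a blue consensus. Hence for each large $b$, some $\lambda$-expander with $\eta\le\eta_0$ in this family has a blue consensus with probability at least $p=\frac12\lim_{b\to\infty}\Pr[\mathcal A]$.\qed

\end{document}
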